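\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[KGMP systems without blow-up analysis]
{Klein-Gordon-Maxwell-Proca systems in closed $4$-manifolds without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Hebey and Truong on existence and uniform bounds for the
critical static Klein-Gordon-Maxwell-Proca system in dimension four. The bounds follow from a weighted Obata
identity and Trudinger's inequality.
\end{abstract}

\maketitle

A Klein-Gordon-Maxwell-Proca system describes a charged scalar field coupled to an electromagnetic field whose
photon is massive. For standing waves in a static field, it reduces to two elliptic equations, one for the amplitude $u$
of the wave and one for the electric potential $v$. In dimension four, with a cubic nonlinearity, both equations are
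critical for the Sobolev embedding.

\medskip Throughout, $(M,g)$ is a smooth, closed, connected Riemannian $4$-manifold with scalar curvature $S_g$, and
$\Delta_g = -\mathrm{div}_g\nabla$. We fix $q, m_0, m_1 > 0$. For an exponent $p \in (2,4]$ and a phase
$\omega \in (-m_0,m_0)$, the system reads
\begin{equation}\label{Syst}
\begin{cases}
\Delta_gu + m_0^2u = u^{p-1} + \omega^2(1-qv)^2u\\
\Delta_gv + (m_1^2+q^2u^2)v = qu^2\,.
\end{cases}
\end{equation}
We write $\mathcal{S}_p(\omega)$ for the set of its smooth solutions $\mathcal{U} = (u,v)$ with $u, v > 0$, and we set
$$\Vert\mathcal{U}\Vert_{C^{2,\theta}} = \Vert u\Vert_{C^{2,\theta}} + \Vert v\Vert_{C^{2,\theta}}\,,\qquad
K_0(\omega) = \bigl\{\omega' : |\omega| \le |\omega'| < m_0\bigr\}\,.$$
Solutions of mountain pass type, or MPT solutions, are defined in Section \ref{SecExist}. Existence and uniform bounds
were obtained in dimension three by Druet and Hebey \cite{DruHeb}. The two theorems below are due to Hebey and Truong
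\cite{HebTru}. The second is their main result, to which we add the explicit form of the bound.

\begin{thm}[Subcritical case]\label{ThmSub} Let $p \in (2,4)$. For every $\omega \in (-m_0,m_0)$, the system
\eqref{Syst} has a smooth positive MPT solution. For every $\theta \in (0,1)$, the union of the sets
$\mathcal{S}_p(\omega')$, $\omega' \in (-m_0,m_0)$, is bounded in $C^{2,\theta}$.
\end{thm}

\begin{thm}[Critical case]\label{ThmCrit} Let $p = 4$ and $\omega \in (-m_0,m_0)$. If
\begin{equation}\label{Hyp}
m_0^2 < \omega^2 + \frac{1}{6}S_g(x)
\end{equation}
at some point $x \in M$, then \eqref{Syst} has a smooth positive MPT solution. If \eqref{Hyp} holds at every point,
so that $\delta = \omega^2 - m_0^2 + \frac{1}{6}\min_MS_g$ is positive, then for every $\theta \in (0,1)$,
$$\Vert\mathcal{U}\Vert_{C^{2,\theta}} \le Ce^{C/\delta}\quad\hbox{for all } \omega' \in K_0(\omega)
\hbox{ and all } \mathcal{U} \in \mathcal{S}_4(\omega')\,,$$
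where $C$ depends only on $(M,g)$, $q$, $m_0$, $m_1$ and $\theta$.
\end{thm}

The hard part is the bound in Theorem \ref{ThmCrit}. In \cite{HebTru} it is proved by contradiction. That proof uses the
classification of Caffarelli, Gidas and Spruck \cite{CafGidSpr}, the sharp pointwise estimates for blowing-up solutions
of Druet, Hebey and Robert \cite{DruHebRob} and Druet, Hebey and V\'etois \cite{DruHebVet}, the expansion of a Pohozaev
identity, and an analysis of clusters of concentration points. We use none of these. We take a single solution and show,
by integrating by parts over $M$, that
\begin{equation}\label{Goal}
\int_M|\nabla\ln u|^4dv_g \le \frac{C}{\delta}\,.
\end{equation}
Since the dimension is four, Trudinger's inequality then bounds $u$ in every $L^s$, $s < \infty$, and linear theory
does the rest. As motivation for \eqref{Goal}, note that for the Euclidean solution $\mu(\mu^2+|x|^2/8)^{-1}$ of
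$\Delta u = u^3$, the same integral over the unit ball diverges like $\ln\frac{1}{\mu}$ as $\mu \to 0$.

\medskip To reach \eqref{Goal} we insert the weight $P = u + 2u^{-3}|\nabla u|^2$ in the identity of Obata \cite{Oba}.
Both the identity and the weight are known. Identities of Obata type were applied to semilinear equations by Gidas and Spruck
\cite{GidSpr} and by Bidaut-V\'eron and V\'eron \cite{BidVer}. The function $P$ appears in the rigidity and classification
results of Wang \cite{Wan}, Ou \cite{Ou}, and Ciraolo, Farina and Polvara \cite{CirFarPol}. The last two papers are the
closest in method: they weight the identity by powers of $P$ to prove that $P$ is constant for entire solutions, in
$\mathbb{R}^n$ or under nonnegative Ricci curvature. What appears to be new here is that the weight $P$ yields
\eqref{Goal} with no condition on the Ricci curvature (Lemma \ref{LemWeight}), and that it also controls the coupling
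with $v$ (Lemma \ref{LemCoupling}). Our existence proof is a streamlined version of the one in \cite{HebTru}, and we
claim no new idea for it.

\medskip Section \ref{SecPhys} recalls the action behind \eqref{Syst}, and Section \ref{SecExist} deals with existence.
In Section \ref{SecSub} we derive the Obata inequality and take the weight $1$, which gives the subcritical bounds.
In Section \ref{SecCrit} we take the weight $P$, which gives the critical bounds. From now on, integrals are over $M$ with
respect to $dv_g$, and $\Vert\cdot\Vert_s$ is the $L^s$-norm.

\section{The action behind the system}\label{SecPhys}

Let $\psi$ be a scalar field of mass $m_0$ and charge $q$, coupled to a static Proca field of mass $m_1$ with electric
potential $\varphi$ and no magnetic potential. The Lagrangian density is
$$\frac{1}{2}\left|(\partial_t+iq\varphi)\psi\right|^2 - \frac{1}{2}|\nabla\psi|^2 - \frac{m_0^2}{2}|\psi|^2
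+ \frac{1}{p}|\psi|^p + \frac{1}{2}|\nabla\varphi|^2 + \frac{m_1^2}{2}\varphi^2\,.$$
For $\psi = ue^{-i\omega t}$ with $u \ge 0$, and $\varphi = \omega v$, its integral over $M$ is $-\mathcal{A}(u,v)$, where
\begin{equation}\label{Action}
\begin{split}
\mathcal{A}(u,v) &= \frac{1}{2}\int\left(|\nabla u|^2+m_0^2u^2\right) - \frac{1}{p}\int(u^+)^p - \omega^2F(u,v)\,,\\
F(u,v) &= \frac{1}{2}\int\left(|\nabla v|^2 + m_1^2v^2 + (1-qv)^2u^2\right),
\end{split}
\end{equation}
and $u^+ = \max(u,0)$. The two equations in \eqref{Syst} are $\partial_u\mathcal{A} = 0$ and $\partial_vF = 0$. The full
model is discussed in \cite{HebTru}.

\section{Existence of solutions}\label{SecExist}

As in Benci and Fortunato \cite{BenFor}, we first eliminate $v$. Let $u \in H^1$. Since $H^1 \subset L^4$, the
functional $F(u,\cdot)$ is continuous, coercive and strictly convex on $H^1$. Its minimizer $\Phi(u)$ is therefore the only
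weak solution of the second equation in \eqref{Syst}. Truncating $v$ at the levels $0$ and $\frac{1}{q}$ does not
increase $F(u,v)$, so
\begin{equation}\label{Range}
0 \le \Phi(u) \le \frac{1}{q}\,.
\end{equation}
We set $\Psi(u) = F(u,\Phi(u))$, $I_p(u) = \mathcal{A}(u,\Phi(u))$ and $N(u) = (1-q\Phi(u))^2u$.

\begin{lem}\label{LemPhi} For all $u \in H^1$,
\begin{equation}\label{PsiFormula}
\Psi(u) = \frac{1}{2}\int(1-q\Phi(u))u^2\quad\hbox{and}\quad \int\Phi(u)u^2 \le C\Vert u\Vert_{8/3}^4\,.
\end{equation}
The map $N: H^1 \to L^2$ is continuous when both spaces carry the $L^2$-norm, and $\Psi$ is $C^1$ on $H^1$, with
$D\Psi(u).\varphi = \int N(u)\varphi$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemPhi}] Let $v = \Phi(u)$. Testing its equation against $v$ gives
$$\int\left(|\nabla v|^2+m_1^2v^2\right) = q\int v(1-qv)u^2\,.$$
This yields the formula for $\Psi$. It also yields
$\Vert v\Vert_4^2 \le C\int vu^2 \le C\Vert v\Vert_4\Vert u\Vert_{8/3}^2$, and \eqref{PsiFormula} follows. Now let
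$\hat u = u+\varphi$ with $\varphi \in H^1$, let $\hat v = \Phi(\hat u)$, and let $w = v-\hat v$. Subtracting the equations
for $v$ and $\hat v$, and using \eqref{Range},
$$\int\left(|\nabla w|^2 + (m_1^2+q^2u^2)w^2\right) = q\int(1-q\hat v)(u^2-\hat u^2)w \le \Vert u^2-\hat u^2\Vert_1\,.$$
Hence $\hat v \to v$ in $H^1$ as $\Vert\varphi\Vert_2 \to 0$. By dominated convergence, $(1-q\hat v)^2u \to N(u)$ in $L^2$,
and so $N(\hat u) \to N(u)$ in $L^2$. Finally, the minimality of $v$ and $\hat v$ gives
$$\frac{1}{2}\int(1-q\hat v)^2(\hat u^2-u^2) \le \Psi(\hat u)-\Psi(u) \le \frac{1}{2}\int(1-qv)^2(\hat u^2-u^2)\,,$$
and both bounds equal $\int N(u)\varphi + o(\Vert\varphi\Vert_2)$.
\end{proof}

Let $\lambda = m_0^2-\omega^2 > 0$. By \eqref{PsiFormula},
\begin{equation}\label{Ip}
I_p(u) = \frac{1}{2}\int\left(|\nabla u|^2+\lambda u^2\right) - \frac{1}{p}\int(u^+)^p + \frac{q\omega^2}{2}\int\Phi(u)u^2\,.
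\end{equation}
Thus $I_p(0) = 0$, and $I_p$ has a positive lower bound on each small sphere about $0$ in $H^1$. If $u_0^+ \not\equiv 0$,
then $I_p(Tu_0) < 0$ for all large $T$, by \eqref{Range}. For any such $T$, let $c_p$ be the infimum of
$\max_\gamma I_p$ over the paths $\gamma$ from $0$ to $Tu_0$. Then
\begin{equation}\label{Level}
0 < c_p \le \sup_{t \ge 0}I_p(tu_0)\,.
\end{equation}
An MPT solution is a pair $(u,\Phi(u))$, where $u$ is a critical point of $I_p$ at such a level $c_p$. Below, $T$ may be
taken arbitrarily large, as is required in \cite{HebTru}.

\medskip Let $K_4$ be the best constant in the inequality $\Vert w\Vert_4 \le K_4\Vert\nabla w\Vert_2$ in $\mathbb{R}^4$.
It is attained by $(1+|x|^2)^{-1}$. By Aubin \cite{AubBook}, for every $\varepsilon > 0$ there is $C_\varepsilon$ such that
\begin{equation}\label{Sob}
\Vert w\Vert_4^2 \le (K_4^2+\varepsilon)\Vert\nabla w\Vert_2^2 + C_\varepsilon\Vert w\Vert_2^2\quad\hbox{for all } w \in H^1(M)\,.
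\end{equation}
The next lemma follows Br\'ezis and Nirenberg \cite{BreNir}.

\begin{lem}\label{LemPS} Suppose that $I_p(u_\alpha) \to c$ and $DI_p(u_\alpha) \to 0$. If $p < 4$, or if $p = 4$ and
$c < \frac{1}{4}K_4^{-4}$, then a subsequence of $(u_\alpha)_\alpha$ converges in $H^1$ to some $u \ge 0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemPS}] Testing $DI_p(u_\alpha)$ against the negative part of $u_\alpha$ shows that
this part tends to $0$ in $H^1$, because $\lambda > 0$. Computing $I_p(u_\alpha) - \frac{1}{2}DI_p(u_\alpha).u_\alpha$ gives
$$\int(u_\alpha^+)^p \le C\left(1 + \Vert u_\alpha\Vert_{H^1} + \Vert u_\alpha^+\Vert_2^2\right).$$
The last term can be absorbed since $p > 2$, and then \eqref{Ip} shows that $(u_\alpha)_\alpha$ is bounded in $H^1$.
Along a subsequence, $u_\alpha \to u \ge 0$ weakly in $H^1$, almost everywhere, and in $L^s$ for $s < 4$. By Lemma
\ref{LemPhi}, $N(u_\alpha) \to N(u)$ in $L^2$, so $DI_p(u) = 0$. Also $\Psi(u_\alpha) \to \Psi(u)$, by the last display in
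the proof of that lemma.

Let $w_\alpha = u_\alpha-u$. We may assume that $\Vert\nabla w_\alpha\Vert_2^2 \to \ell$. The Br\'ezis-Lieb lemma
\cite{BreLie} gives $\Vert u_\alpha\Vert_p^p = \Vert u\Vert_p^p + \Vert w_\alpha\Vert_p^p + o(1)$. From
$DI_p(u_\alpha).u_\alpha \to 0 = DI_p(u).u$ and $I_p(u_\alpha) \to c$ we then obtain
$$\Vert w_\alpha\Vert_p^p \to \ell\quad\hbox{and}\quad c = I_p(u) + \Bigl(\frac{1}{2}-\frac{1}{p}\Bigr)\ell\,.$$
If $p < 4$, the first relation gives $\ell = 0$. If $p = 4$, then
$$I_4(u) = I_4(u) - \frac{1}{4}DI_4(u).u = \frac{1}{4}\int\left(|\nabla u|^2 + \left(\lambda+q^2\omega^2\Phi(u)^2\right)u^2\right) \ge 0\,,$$
so $\ell < K_4^{-4}$. Since \eqref{Sob} gives $\sqrt{\ell} \le K_4^2\ell$, again $\ell = 0$.
\end{proof}

We also record a consequence of linear theory. Let $\mathcal{U} = (u,v)$ be a weak solution of \eqref{Syst} with
$0 \le u \in L^{15}$. By \eqref{Range}, $\Delta_gu$ and $\Delta_gv$ are bounded in $L^5$ by $C(1+\Vert u\Vert_{15})^3$.
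The same bound follows for $u$ and $v$ in $H^{2,5} \subset C^1$, and the Schauder estimates then give
\begin{equation}\label{Boot}
\Vert\mathcal{U}\Vert_{C^{2,\theta}} \le C\left(1+\Vert u\Vert_{15}\right)^9,
\end{equation}
with $C$ independent of $\mathcal{U}$ and of the phase.

\begin{proof}[Proof of existence in Theorems \ref{ThmSub} and \ref{ThmCrit}] If $p < 4$, take $u_0 = 1$. If $p = 4$, let
$x_0$ satisfy \eqref{Hyp}, let $r = d_g(x_0,\cdot)$, fix a small $\rho > 0$, and consider the test functions of Aubin \cite{Aub},
$$u_\varepsilon = \Bigl(\frac{\varepsilon}{\varepsilon^2+r^2} - \frac{\varepsilon}{\varepsilon^2+\rho^2}\Bigr)^+.$$
The sphere of radius $r$ about $x_0$ has area $2\pi^2r^3\bigl(1-\frac{1}{24}S_g(x_0)r^2+O(r^4)\bigr)$. Integrating in $r$,
we find that $\Vert u_\varepsilon\Vert_{8/3}^4 = O(\varepsilon^2)$, that $\Vert u_\varepsilon\Vert_4^4 = b + O(\varepsilon^2)$, and that
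$$a_\varepsilon := \int\left(|\nabla u_\varepsilon|^2+\lambda u_\varepsilon^2\right)
= a - 2\pi^2\Bigl(\frac{1}{6}S_g(x_0)-\lambda\Bigr)\varepsilon^2\ln\frac{1}{\varepsilon} + O(\varepsilon^2)\,.$$
Here $a$ and $b$ are the integrals over $\mathbb{R}^4$ of $|\nabla U|^2$ and $U^4$ for $U = (1+|x|^2)^{-1}$, so that
$a^2/b = K_4^{-4}$. By \eqref{PsiFormula}, \eqref{Ip} and \eqref{Hyp}, for $\varepsilon$ small,
$$\sup_{t\ge0}I_4(tu_\varepsilon) \le \sup_{t\ge0}\Bigl(\frac{a_\varepsilon}{2}t^2 - \frac{b-C\varepsilon^2}{4}t^4\Bigr)
= \frac{a_\varepsilon^2}{4(b-C\varepsilon^2)} < \frac{1}{4K_4^4}\,.$$
We take $u_0 = u_\varepsilon$ for such an $\varepsilon$.

In both cases, the mountain pass lemma (see \cite{BreNir}) provides a sequence with $I_p(u_\alpha) \to c_p$ and
$DI_p(u_\alpha) \to 0$. By \eqref{Level} and Lemma \ref{LemPS}, $I_p$ has a critical point $u \ge 0$ with
$I_p(u) = c_p > 0$. Then $u \not\equiv 0$, and $(u,\Phi(u))$ is a weak solution of \eqref{Syst}. The first equation has the form
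$\Delta_gu = Vu$ with $V \in L^2$, and $H^1$-solutions of such equations in dimension four lie in every $L^s$, $s < \infty$
(Br\'ezis and Kato \cite{BreKat}). So $u$ and $\Phi(u)$ are $C^2$ by \eqref{Boot}. They are positive by the strong maximum
principle, and therefore smooth.
\end{proof}

\section{Uniform bounds in the subcritical case}\label{SecSub}

We begin with two inequalities that hold for all $p \in (2,4]$. Let $\omega' \in (-m_0,m_0)$ and
$(u,v) \in \mathcal{S}_p(\omega')$. In this section and the next, $C$ denotes constants that depend only on $(M,g)$, $p$,
$q$, $m_0$ and $m_1$. We set
$$h = m_0^2 - \omega'^2(1-qv)^2\,,\qquad k = \frac{1}{6}S_g - h\,,\qquad z = \ln u\,.$$
By \eqref{Range}, $0 \le h \le m_0^2$ and $|k| \le C$. The first equation in \eqref{Syst} becomes
\begin{equation}\label{Equ}
\Delta_gu + hu = u^{p-1}\,.
\end{equation}
For $f$ smooth, testing \eqref{Equ} against $f^2/u$ gives
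$$\int\left(u^{p-2}+|\nabla z|^2\right)f^2 = \int\left(hf^2 + 2f\langle\nabla f,\nabla z\rangle\right).$$
Since $2f\langle\nabla f,\nabla z\rangle \le \frac{1}{2}f^2|\nabla z|^2 + 2|\nabla f|^2$, we obtain the classical Hardy-type inequality
\begin{equation}\label{Hardy}
\int\left(u^{p-2}+2|\nabla z|^2\right)f^2 \le C\Vert f\Vert_{H^1}^2\,.
\end{equation}

The second inequality is Obata's identity \cite{Oba} with a weight. Let $E$ and $\tilde E$ be the trace-free Ricci
tensors of $g$ and of $\tilde g = u^2g$, viewed as bilinear forms. All norms, inner products and covariant derivatives
are those of $g$.

\begin{lem}\label{LemObata} For every smooth $f \ge 0$,
\begin{equation}\label{Obata}
\begin{split}
&-\int\tilde E(\nabla f,\nabla u) + 3\int kfu|\nabla z|^2 + \frac{3}{2}(4-p)\int fu^{p-1}|\nabla z|^2\\
&\qquad\le C\int\left(fu + fu^{p-1} + |\nabla f||\nabla u|\right).
\end{split}
\end{equation}
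\end{lem}

\begin{proof}[Proof of Lemma \ref{LemObata}] The formulas for a conformal change of metric in dimension four, together with
\eqref{Equ}, give
\begin{equation}\label{Conf}
\tilde E = E + 2u\left(\nabla^2u^{-1}\right)^\circ,\qquad
S_{\tilde g} = \frac{6\Delta_gu+S_gu}{u^3} = 6\left(u^{p-4}+ku^{-2}\right),
\end{equation}
where $^\circ$ denotes the trace-free part. For a trace-free symmetric $2$-tensor $A$ one has
$\mathrm{div}_{\tilde g}A = u^{-4}\mathrm{div}_g(u^2A)$. The contracted Bianchi identity
$\mathrm{div}_{\tilde g}\tilde E = \frac{1}{4}dS_{\tilde g}$ therefore reads
$$\mathrm{div}_g(u^2\tilde E) = \frac{1}{4}u^4dS_{\tilde g}\,.$$
We evaluate both sides on the vector field $f\nabla u^{-1}$ and integrate by parts. As $\tilde E$ is trace-free,
\eqref{Conf} gives $u\langle\tilde E,\nabla^2u^{-1}\rangle = \frac{1}{2}\langle\tilde E,\tilde E-E\rangle$, and we get
\begin{align*}
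&\frac{1}{2}\int fu\langle\tilde E,\tilde E-E\rangle - \int\tilde E(\nabla f,\nabla u)
= \frac{1}{4}\int fu^2\langle\nabla S_{\tilde g},\nabla u\rangle\\
&\qquad= -\frac{3}{2}(4-p)\int fu^{p-1}|\nabla z|^2 - 3\int kfu|\nabla z|^2 + \frac{3}{2}\int f\langle\nabla k,\nabla u\rangle\,.
\end{align*}
In the first integral, $\langle\tilde E,\tilde E-E\rangle \ge -\frac{1}{4}|E|^2 \ge -C$. In the last one, we move the
derivative off $k$:
$$\int f\langle\nabla k,\nabla u\rangle = \int k\left(f(u^{p-1}-hu) - \langle\nabla f,\nabla u\rangle\right).$$
Since $h$ and $k$ are bounded, \eqref{Obata} follows.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{ThmSub}] Let $p \in (2,4)$. Integrating \eqref{Equ} gives
$\int u^{p-1} \le m_0^2\int u$, so both integrals are bounded, by H\"older's inequality. With $f = 1$, \eqref{Hardy} and
\eqref{Obata} give
$$\int|\nabla z|^2 \le C\quad\hbox{and}\quad \int u^{p-1}|\nabla z|^2 \le C + C\int u|\nabla z|^2\,.$$
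Since $u \le \varepsilon u^{p-1} + C_\varepsilon$ for every $\varepsilon > 0$, it follows that
$\int u^{p-1}|\nabla z|^2 \le C$. Thus $u^{(p-1)/2}$ is bounded in $H^1 \subset L^4$, and $u^{p-1}$ is bounded in $L^2$.
By \eqref{Equ}, $u$ is bounded in $H^{2,2} \subset L^{15}$, and \eqref{Boot} concludes the proof.
\end{proof}

\section{Uniform bounds in the critical case}\label{SecCrit}

Let now $p = 4$. We keep the notation of Section \ref{SecSub}, and we set
$$Q = u^2 + 2|\nabla z|^2\,,\qquad P = \frac{Q}{u}\,,\qquad W = u\nabla P\,,\qquad X = 1 + \Vert W\Vert_2\,.$$
The weight $f = P$ will produce $\frac{1}{2}\Vert W\Vert_2^2$ on the left of \eqref{Obata}. It will then be enough to bound
each error term by a power of $X$ smaller than $2$. By \eqref{Hardy} with $f = 1$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{Err1}
\int Q \le C\quad\hbox{and}\quad \int|W||\nabla z| \le CX\,.
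\end{equation}
Testing \eqref{Equ} against $P$, we deduce that
\begin{equation}\label{Err2}
\int Qu^2 = \int Pu^3 = \int\left(\langle W,\nabla z\rangle + hQ\right) \le CX\,.
\end{equation}

\begin{lem}\label{LemWeight} We have $\displaystyle\ \frac{1}{2}\int|W|^2 + 3\int kQ|\nabla z|^2 \le CX$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemWeight}] By \eqref{Equ}, $\Delta_gz = u^2-h+|\nabla z|^2$. Hence the tensor
$u\nabla^2u^{-1} = dz\otimes dz - \nabla^2z$ has trace $Q-h$. We identify vectors and $1$-forms through $g$. From
\eqref{Conf} and from $W = \nabla Q - Q\nabla z$ we get
\begin{align*}
\tilde E(\nabla z,\cdot) &= E(\nabla z,\cdot) - 2\nabla^2z(\nabla z,\cdot) + \Bigl(2|\nabla z|^2 - \frac{Q-h}{2}\Bigr)\nabla z\,,\\
\frac{1}{2}W &= 2\nabla^2z(\nabla z,\cdot) + \Bigl(u^2-\frac{Q}{2}\Bigr)\nabla z\,.
\end{align*}
Adding the two lines gives $\tilde E(\nabla z,\cdot) + \frac{1}{2}W = E(\nabla z,\cdot) + \frac{1}{2}h\nabla z$. Therefore
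$$-\tilde E(\nabla P,\nabla u) = -\tilde E(\nabla z,W) \ge \frac{1}{2}|W|^2 - C|W||\nabla z|\,.$$
Inserting this in \eqref{Obata} with $f = P$, we obtain
$$\frac{1}{2}\int|W|^2 + 3\int kQ|\nabla z|^2 \le C\int\left(Q + Qu^2 + |W||\nabla z|\right).$$
The right side is at most $CX$ by \eqref{Err1} and \eqref{Err2}.
\end{proof}

Assumption \eqref{Hyp} makes $k$ positive only up to a multiple of $v$. The next lemma controls this defect by means of the
second equation.

\begin{lem}\label{LemCoupling} We have $\displaystyle\ \int vQ^2 \le CX^{3/2}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{LemCoupling}] We first show that $v \le Cu$, a variant of the bound $v \le Cu^\beta$ in
\cite{HebTru}. For a constant $\tau > 0$, the Green's function $G_\tau$ of $\Delta_g+\tau$ lies between two positive
multiples of $d_g(x,y)^{-2}$ (see for instance \cite[Appendix A]{DruHebRob}). By \eqref{Syst},
$$\Delta_gv + m_1^2v \le qu^2\quad\hbox{and}\quad \Delta_gu + (m_0^2+1)u \ge u^3+u \ge u^2\,.$$
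Hence, for all $x \in M$,
$$v(x) \le q\int G_{m_1^2}(x,\cdot)u^2 \le C\int G_{m_0^2+1}(x,\cdot)u^2 \le Cu(x)\,.$$

Let $J = \int vQ^2$. Integrating by parts, and using $\Delta_gv + m_1^2v \le qu^2$ and $v \le Cu$,
$$\int\left(|\nabla(vP)|^2 + m_1^2(vP)^2\right) = \int vP^2\left(\Delta_gv+m_1^2v\right) + \int v^2|\nabla P|^2
\le qJ + CX^2\,.$$
So \eqref{Hardy} with $f = vP$ gives $\int Q(vP)^2 \le C(J+X^2)$. Now $vQ^2 = Q\cdot vP\cdot u$. By the Cauchy-Schwarz
inequality and \eqref{Err2},
$$J^2 \le \Bigl(\int Q(vP)^2\Bigr)\Bigl(\int Qu^2\Bigr) \le C(J+X^2)X\,.$$
Since $X \ge 1$, this implies $J \le CX^{3/2}$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{ThmCrit}] Let $\omega' \in K_0(\omega)$ and
$(u,v) \in \mathcal{S}_4(\omega')$. Since $\omega^2 \le \omega'^2 \le m_0^2$,
$$k = \frac{1}{6}S_g - m_0^2 + \omega'^2(1-qv)^2 \ge \delta - 2qm_0^2v\,.$$
As $2|\nabla z|^2 \le Q$, Lemmas \ref{LemWeight} and \ref{LemCoupling} give
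\begin{equation}\label{Final}
\frac{1}{2}(X-1)^2 + 6\delta\int|\nabla z|^4 \le CX + 3qm_0^2\int vQ^2 \le CX^{3/2}\,.
\end{equation}
Hence $X \le C$, and then $\int|\nabla z|^4 \le C/\delta$, which is \eqref{Goal}.

On a closed connected $4$-manifold, Trudinger's inequality (see \cite{Tru} and \cite[Chapter 2]{AubBook}) gives
$$\int e^{f-\bar f} \le C\exp\Bigl(C\int|\nabla f|^4\Bigr)$$
for all smooth $f$, where $\bar f$ is the mean value of $f$. Since $z \le u^2 \le Q$, \eqref{Err1} shows that
$\bar z \le C$. Taking $f = 15z$, we conclude that $\int u^{15} \le Ce^{C/\delta}$. The theorem now follows from \eqref{Boot}.
\end{proof}

The argument has two by-products. First, \eqref{Final} bounds $X$ even when $\delta = 0$. By \eqref{Err2} and \eqref{Equ},
the amplitudes $u$ thus remain bounded in $H^1$ when \eqref{Hyp} holds everywhere with a non-strict inequality. Second, Lemma
\ref{LemWeight} uses only \eqref{Equ} and a bound on $|h|$. Together with Trudinger's inequality, it bounds in $L^\infty$ the
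positive solutions of the single equation $\Delta_gu+hu = u^3$, for any smooth $h \le \frac{1}{6}S_g-\delta$ with $\delta > 0$,
in terms of $(M,g)$, $\delta$ and $\Vert h\Vert_\infty$ alone.

\medskip For that equation, compactness in dimension four under the condition $h < \frac{1}{6}S_g$ is due to Druet
\cite{Dru}, by blow-up analysis. Energy bounds for the Yamabe equation in dimension four were obtained by Li and Zhang
\cite{LiZha}, by the method of moving spheres. The blow-up theory is presented in Hebey \cite{Heb}, and the study of
\eqref{Syst} is continued in Druet, Hebey and V\'etois \cite{DruHebVet2}.

\end{document}
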